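# Which weights satisfy the MacWilliams identities?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wood asked for which weights on a finite ring the weight enumerator of a linear code determines that of its dual. The question was open even for prime fields. We answer it for all weights over finite fields and finite local Frobenius rings, and for all weights that do not split over any finite Frobenius ring. The only solutions are self-dual Hamming and Doob metrics, and they satisfy the classical MacWilliams identity. We also determine, with no restriction on the ring or the weight, when a linear MacWilliams transform exists. The main theorems hold for arbitrary module alphabets.

## 1. The problem and the results

Let $R$ be a finite ring with unit group $U$, and let $A\ne0$ be a finite left $R$-module. Replacing $R$ by a quotient, we assume that $A$ is faithful. Let $B$ be the character group of $A$, written additively. It is a right $R$-module by $\langle s,br\rangle=\langle rs,b\rangle$. A *code* is a submodule $C\subseteq A^n$, and $C^\perp\subseteq B^n$ is its annihilator.

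A *weight* on a finite abelian group is a function to $\mathbb Z_{\ge0}$ that vanishes exactly at $0$. No symmetry or triangle inequality is assumed. A weight is *primitive* if its values have gcd $1$. Functions on letters are extended to words by summation. For weights $w$ on $A$ and $w'$ on $B$, put
$$W_C(t)=\sum_{c\in C}t^{w(c)},\qquad W'_{C^\perp}(t)=\sum_{b\in C^\perp}t^{w'(b)}.$$
The pair $(w,w')$ *respects duality* if $W_C=W_D$ implies $W'_{C^\perp}=W'_{D^\perp}$ for all codes $C,D$ of equal length. Scaling a weight does not affect this property.

In the main case $R$ is a Frobenius ring with generating character $\chi$, and we take $A=B=R$, $\langle s,b\rangle=\chi(sb)$ and $w'=w$. Then $C^\perp$ is the usual dual code. **Wood's problem** [13, 14] is to determine which $w$ respect duality.

### Previous results

The Hamming weight respects duality [9, 11], and so does the Lee weight on $\mathbb Z/4$ [6]. Both fit Delsarte's duality for translation schemes [2], which Krotov [8] worked out for Doob schemes. The strongest converse results were the following.

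- Abdelghany and Wood [1] proved failure for the Lee weight on $\mathbb Z/k$, $k\ge5$. Tang, Zhu and Kai [10] had studied identities of a prescribed form for the Lee and Euclidean weights.
- Wood [12] proved failure for the homogeneous weight on $\mathbb Z/k$, for composite $k\ge6$.
- Wood [13] studied weights invariant under all units on both sides. He classified those that respect duality on chain rings and on $M_2(\mathbb F_Q)$. On larger matrix rings he treated many such weights, including the homogeneous weight.
- For finite fields, Wood [14, Theorem 2.8] proved failure for non-Hamming weights under four hypotheses: $w(-a)=w(a)$, a certain matrix is invertible, the minimum weight occurs on a single symmetry orbit, and certain correlation sums are not all equal.

### New results

Fix an integer $q\ge2$. Call a weight on a group $G$ **standard** with parameter $q$ if $G=\bigoplus G_i$ and the weight is a sum of weights on the $G_i$, each of one of these kinds:

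- the Hamming weight on a group of order $q$;
- for $q=2$, the Lee weight on $\mathbb Z/4$;
- for $q=4$, the Shrikhande weight on $(\mathbb Z/4)^2$, equal to $1$ on $\pm(1,0),\pm(0,1),\pm(1,1)$ and to $2$ on the other nonzero elements.

A standard weight $w$ has a standard dual $w^*$ on the character group, with summands of the same kinds, and $w^{**}=w$. For a Shrikhande summand, $w^*=1$ on $\pm(1,0),\pm(0,1),\pm(1,-1)$. If $|G|=q^m$, a direct computation on each summand gives
$$\sum_{b\in G}t^{w(b)}\langle s,b\rangle=(1+(q-1)t)^{m-w^*(s)}(1-t)^{w^*(s)}.\tag{1}$$

Say that $w'$ **splits** if there is an idempotent $e\neq0,1$ in $R$ with $w'(b)=w'(be)+w'(b(1-e))$ for all $b$. Over a local ring, and in particular over a field, no weight splits.

**Theorem 1.** *Let $w,w'$ be primitive. Consider these statements.*

*(a) The pair $(w,w')$ respects duality.*

*(b) For each $n$ there is a linear map $L_n:\mathbb Q[t]\to\mathbb Q(t)$ with $L_n(W_C)=|C|\,W'_{C^\perp}$ for all codes $C\subseteq A^n$.*

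*(c) There are integers $q\ge2$ and $m\ge1$ such that, for all $n$ and all codes $C\subseteq A^n$,*
$$W'_{C^\perp}(t)=\frac{(1+(q-1)t)^{mn}}{|C|}\,W_C\!\left(\frac{1-t}{1+(q-1)t}\right).$$

*(d) The weight $w'$ is standard, and there is a unit $u$ with $(w')^*(s)=w(us)$ for all $s\in A$.*

*Then (b), (c) and (d) are equivalent and imply (a). If $w'$ does not split, all four are equivalent.*

**Theorem 2.** *If $(w,w')$ respects duality, there are orthogonal idempotents $e_i$ with sum $1$ such that $w'(b)=\sum_iw'(be_i)$ and each restriction $w'|_{Be_i}$ is a multiple of a standard weight.*

**Corollary 3.** *Let $w$ be a primitive weight on a finite Frobenius ring $R$.*

1. *Let $R=\mathbb F_Q$, with absolute trace $\operatorname{Tr}$. Then $w$ respects duality if and only if both of the following hold:*
   - *$w$ counts the nonzero components in a decomposition $R=G_1\oplus\dots\oplus G_m$ into additive subgroups of equal order;*
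   - *for some $c\neq0$ and some permutation $\sigma$, we have $\operatorname{Tr}(cG_iG_j)=0$ whenever $j\ne\sigma(i)$.*

   *Over a prime field, only the Hamming weight respects duality.*
2. *Let $R=\mathbb Z/k$ and suppose that $w$ does not split, as is automatic for prime powers $k$. Then $w$ respects duality if and only if it is the Hamming weight, or $k=4$ and it is the Lee weight. In particular, for $k\ge4$ and integers $\ell\ge1$, the $\ell$-th power of the Lee weight fails unless $(k,\ell)=(4,1)$. Thus the Euclidean weight fails for every $k\ge4$.*
3. *Let $R=M_k(\mathbb F_Q)$ with $k\ge2$, and let $w$ depend only on rank. Then $w$ respects duality if and only if it is the Hamming weight, or $k=Q=2$ and it is the homogeneous weight.*
4. *Let $w$ be homogeneous. Then $w$ respects duality if and only if $R$ is a field or one of*
$$\mathbb Z/4,\quad \mathbb F_2[x]/(x^2),\quad \mathbb F_2\times\mathbb F_4,\quad \mathbb F_3\times\mathbb F_3,\quad M_2(\mathbb F_2).$$
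5. *If $R$ is commutative of prime-power order, then (a)–(d) are equivalent even when $w$ splits.*

We do not decide whether (a) implies (d) for every split weight. By Theorems 1 and 2, an exception would be a sum of scaled standard weights that admits no linear transform.

### Method

Our construction has a parallel in the analysis by Xu, Kan and Han [15, §5] of Dyshko's *isometry equation* $\sum_i\mathbf 1_{X_i}=\sum_j\mathbf 1_{Y_j}$ [3], which arises in the extension problem for isometries. They consider minimal nontrivial solutions in a lattice of sets. These are pairs of different families that agree after restriction to any smaller member of the lattice. They show that the two families are the positive and negative parts of the Möbius function.

We use their Möbius identity to prove (b) ⇒ (d) (§6). In the main construction we use two families, indexed by the even and odd subsets of a finite set, to preserve every statistic on which $W_C$ depends while changing one other statistic (§3). We then pack each family into a single code (§4). This forces the logarithm of the Fourier transform of $t^{w'}$ to be proportional to a translate of $w$, which happens only for standard weights (§5).

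## 2. A logarithmic Fourier transform

For a function $v$ and a finite set $X$, write $v[X]$ for the average of $v$ on $X$. For $s\in A$ put
$$f_s(t)=\sum_{b\in B}t^{w'(b)}\langle s,b\rangle,\qquad g(s)=\log\frac{f_s}{f_0}\in t\,\mathbb C[[t]].$$
The logarithm is defined because $f_s(0)=1$, and $g(0)=0$. Orthogonality of characters gives
$$|C|\,W'_{C^\perp}=f_0^{\,n}\sum_{c\in C}\exp g(c).\tag{2}$$

Say that $w$ *determines* a function $v$ on $A$ if any two codes of equal length and equal $w$-enumerator have the same multiset of $v$-values.

**Lemma 4.**

1. *We have $g(s)\ne0$ for $s\ne0$, and $g[X]\ne0$ for every nonzero subgroup $X\le A$.*
2. *If $(w,w')$ respects duality, then $w$ determines $g$.*
3. *If $e_i$ are orthogonal idempotents with sum $1$ and $g(s)=\sum_i g(e_is)$ for all $s$, then $w'(b)=\sum_iw'(be_i)$ for all $b$.*

*Proof.* (1) For $s\ne0$ the rational function $f_s/f_0$ vanishes at $t=1$. So does $\prod_{s\in X}(f_s/f_0)$. Hence neither function equals $1$.

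(2) Suppose $W_C=W_D$. Then $|C|=|D|$, and the $h$-fold repetitions of $C$ and $D$ have equal enumerators. By (2),
$$\sum_{c\in C}(\exp g(c))^h=\sum_{d\in D}(\exp g(d))^h\qquad(h\ge1).$$
Newton's identities in $\mathbb C((t))$ show that $\exp g$ has the same multiset of values on $C$ and $D$. Now take logarithms.

(3) We have $A=\bigoplus e_iA$ and $B=\bigoplus Be_i$, and $Be_i$ is the character group of $e_iA$. By hypothesis $f_s$ is a product of functions of the components $e_is$. By Fourier inversion, $t^{w'(b)}$ is a product of functions of the components $be_i$. Its value at $0$ is $1$, so it equals $\prod_it^{w'(be_i)}$. ∎

## 3. The Möbius switch

Let $\mathcal Z=\mathbb Q[z^{\mathbb Q}]$ be the group algebra of the additive group $\mathbb Q$. It is an integral domain. A *list* is a tuple $\eta=(\eta_1,\dots,\eta_N)$ of functions $A\to\mathbb Z_{>0}$. For $\varphi:A\to\mathbb Q$ put
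$$\eta_i\cdot\varphi=\sum_{s\in A}\eta_i(s)\varphi(s),\qquad p_\eta(\varphi)=\sum_{i=1}^N z^{\eta_i\cdot\varphi}\in\mathcal Z.$$

**Lemma 5.** *Let $\Lambda$ be a finite nonempty set of functions $A\to\mathbb Q$. Suppose $\psi:A\to\mathbb Q$ is not a rational multiple of any member of $\Lambda$. Then there are lists $\eta,\eta'$ of equal length such that*
$$p_\eta(\varphi)=p_{\eta'}(\varphi)\quad(\varphi\in\Lambda),\qquad p_\eta(\psi)\ne p_{\eta'}(\psi).$$

*Proof.* For each $\varphi\in\Lambda$ choose $\delta_\varphi\in\mathbb Z^A$ with $\delta_\varphi\cdot\varphi=0$ and $\delta_\varphi\cdot\psi\ne0$. For $T\subseteq\Lambda$ put $\eta_T=\eta_\emptyset+\sum_{\varphi\in T}\delta_\varphi$, where $\eta_\emptyset$ is a constant large enough to make every $\eta_T$ positive.

Divide these functions according to the sign $(-1)^{|T|}$ of the Möbius function of the Boolean lattice. The even sets form $\eta$ and the odd sets form $\eta'$. For every $\theta:A\to\mathbb Q$,
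$$p_\eta(\theta)-p_{\eta'}(\theta)=z^{\eta_\emptyset\cdot\theta}\prod_{\varphi\in\Lambda}\bigl(1-z^{\delta_\varphi\cdot\theta}\bigr).$$
This vanishes for $\theta\in\Lambda$ and is nonzero for $\theta=\psi$. ∎

The even and odd sets are the Boolean case of the pairs in [15, Proposition 5.1], after adjoining a common point to all sets. The same pair underlies Prouhet's construction and the switching components of discrete tomography.

## 4. Packing a list into one code

As in [13], we specify a code by the multiplicities of its columns. Given a list $\eta$ of length $N$, repeat each column $\lambda\in A^N$ exactly $\sum_i\eta_i(\lambda_i)$ times. Let $C(\eta)$ consist of the words
$$c(x)=\Bigl(\sum_jx_j\lambda_j\Bigr)_\lambda,\qquad x\in R^N.$$
The map $c$ is $R$-linear, and it is injective because $A$ is faithful. The code has length $|A|^{N-1}M$, where $M=\sum_{i,s}\eta_i(s)$.

Fix a nonzero idempotent $e$. Only $e=1$ is needed for Theorem 1. For $v:A\to\mathbb Q$ put
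$$E_v^e(\eta)=\sum_{x\in(eR)^N}z^{\,v(c(x))/|A|^{N-1}}.$$
For fixed $N$, the element $E_v^1(\eta)$ records exactly the multiset of $v$-values on $C(\eta)$.

An *$e$-type* is a tuple $\tau=(I;(a_1,J_1),\dots,(a_k,J_k))$ with $k\ge0$. Here $I$ is a subgroup of $eA$, each $J_j$ is a proper subgroup of $I$, each $a_j$ lies in $eR$, and
$$a_jA+J_j=I,\qquad a_iA\subseteq J_j\quad(i\ne j).$$
Under the natural map
$$\nu:I\longrightarrow\prod_{j=1}^kI/J_j,$$
the subgroup $a_jA$ maps onto the $j$-th factor and to zero in the others. So $\nu$ is surjective. In particular $k\le\log_2|A|$, and there are finitely many types.

For nonempty $K\subseteq\{1,\dots,k\}$ define
$$\varphi^v_{\tau,K}(s)=\sum_{j\in K}\bigl(v[a_js+J_j]-v[I]\bigr).$$
Let $\Lambda_v^e$ be the set of all these functions. It is finite and **does not depend on $N$**.

**Lemma 6.** *There are integers $n_\tau\ge0$, depending on $N$ but not otherwise on $\eta$, such that*
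$$E_v^e(\eta)=\sum_\tau\frac{n_\tau}{k!}\,z^{Mv[I]}\sum_P\ \prod_{K\in P}(-1)^{|K|-1}(|K|-1)!\;p_\eta(\varphi^v_{\tau,K}).\tag{3}$$
*Here $\tau$ runs over the $e$-types and $P$ over the set partitions of $\{1,\dots,k\}$. For $\tau=(eA;(e,0))$ we have $n_\tau\ge1$.*

*Proof.* For $x\in(eR)^N$ put $I=\sum_jx_jA$ and $J_i=\sum_{j\ne i}x_jA$. When $\lambda_i$ is fixed, the sum $\sum_{j\ne i}x_j\lambda_j$ is uniformly distributed on $J_i$. Therefore
$$\frac{v(c(x))}{|A|^{N-1}}=\sum_{i,s}\eta_i(s)\,v[x_is+J_i]=Mv[I]+\sum_{i,s}\eta_i(s)\bigl(v[x_is+J_i]-v[I]\bigr).$$
Call $i$ *essential* if $J_i\ne I$. Only essential indices contribute to the last sum. The group $I$ and the pairs $(x_i,J_i)$ at the essential indices, in any order, form an $e$-type.

Let $n_\tau$ count the $x$ whose essential indices are $1,\dots,k$ and give the type $\tau$ in this order. By symmetry the count is the same for any ordered tuple of $k$ distinct indices. Hence
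$$E_v^e(\eta)=\sum_\tau\frac{n_\tau}{k!}\,z^{Mv[I]}\sum_{i_1,\dots,i_k\text{ distinct}}\ \prod_{j=1}^kz^{\eta_{i_j}\cdot\varphi^v_{\tau,\{j\}}}.$$
Möbius inversion on the lattice of set partitions removes the distinctness condition and gives (3). The last assertion follows by taking $x=(e,0,\dots,0)$. ∎

Call $v:A\to\mathbb Q$ *irreducible at $e$* if:

- on $eA$ it vanishes exactly at $0$;
- $v[eA]\ne0$;
- no idempotent $e'\in eRe\setminus\{0,e\}$ satisfies $v(s)=v(e's)+v((e-e')s)$ for all $s\in eA$.

Put $\psi_v(s)=v(es)-v[eA]$.

**Lemma 7.** *Let $v$ be irreducible at $e$. Suppose $\psi_v=\kappa\,\varphi^y_{\tau,K}$ for an $e$-type $\tau$, a function $y:A\to\mathbb Q$ and $\kappa\in\mathbb Q$. Then $\tau=(eA;(a,0))$, where $ae$ is a unit of $eRe$. If $y=v$, then $\kappa=1$.*

*Proof.* Consider the group homomorphism
$$\Theta:eA\to\prod_{j\in K}I/J_j,\qquad s\mapsto(a_js+J_j)_{j\in K}.$$
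If $\Theta(s)=0$, then $\psi_v(s)=\psi_v(0)$, so $v(s)=0$ and $s=0$. Thus $\Theta$ is injective. Since $\nu$ is surjective,
$$|eA|\le\prod_{j\in K}|I/J_j|\le\prod_{j=1}^k|I/J_j|\le|I|\le|eA|.$$
Equality holds throughout. So $K=\{1,\dots,k\}$ and $I=eA$, and both $\Theta$ and $\nu$ are bijective.

Put $u=(a_1+\dots+a_k)e\in eRe$. For $s\in eA$ we have $\nu(us)=\Theta(s)$, so $u$ permutes $eA$. The ring $eRe$ acts faithfully on $eA$. Hence some power of $u$ equals $e$, and $u$ is a unit of $eRe$.

Put $e'=u^{-1}a_1e$. For $s\in eA$,
$$\Theta(e's)=\nu(a_1s)=(a_1s+J_1,0,\dots,0).$$
So $e'$ is an idempotent that acts, through $\Theta$, as projection onto the first factor. On $eA$ the function $v$ is a sum of functions of the separate coordinates of $\Theta$, and $v(0)=0$. Therefore $v(s)=v(e's)+v((e-e')s)$. Irreducibility forces $k=1$, and then $J_1=0$.

If $y=v$, evaluation at $s=0$ gives $v[eA]=\kappa\,v[eA]$, so $\kappa=1$. ∎

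**Proposition 8.** *Suppose $w$ determines $v:A\to\mathbb Q$. Let $e_1,\dots,e_r$ be nonzero orthogonal idempotents with sum $1$ such that $v(s)=\sum_iv(e_is)$ for all $s$. If $v$ is irreducible at $e=e_1$, then $\psi_v$ is a rational multiple of a member of $\Lambda_w^1$.*

*Proof.* Suppose not. Let $\Lambda$ consist of $\Lambda_w^1$, of $\Lambda_v^e\setminus\{\psi_v\}$, and of the constant function $1$. By Lemma 7, and because $\psi_v$ is not constant, $\psi_v$ is not a multiple of any member of $\Lambda$. Take $\eta,\eta'$ from Lemma 5.

Fix an integer $L>r\log_2|A|$. For $0\le\ell\le L$, let $\eta^\ell$ be the concatenation of $L-\ell$ copies of $\eta$ and $\ell$ copies of $\eta'$. These lists have equal length, and
$$p_{\eta^\ell}(\theta)=(L-\ell)\,p_\eta(\theta)+\ell\,p_{\eta'}(\theta).$$
This is independent of $\ell$ for $\theta\in\Lambda$. In particular $M$ is independent of $\ell$, because $1\in\Lambda$. By (3), the codes $C(\eta^\ell)$ have the same length and the same $w$-enumerator. So $E_v^1(\eta^\ell)$ is independent of $\ell$.

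Since $v(c(x))=\sum_iv(c(e_ix))$, we have
$$E_v^1(\eta^\ell)=\prod_{i=1}^rE_v^{e_i}(\eta^\ell).$$
By (3), each factor is a nonzero polynomial in $\ell$ over the domain $\mathcal Z$, of degree at most $\log_2|A|$. The product has degree less than $L$ and takes one value at $L+1$ points. Hence it is constant, and so is each factor.

On the other hand, consider (3) for $E_v^e$. By Lemma 7, $\psi_v$ occurs there only for types $(eA;(a,0))$, and it does occur for $a=e$. All terms not involving $\psi_v$ are independent of $\ell$. Thus
$$E_v^e(\eta^\ell)=\text{constant}+h\,z^{Mv[eA]}\,p_{\eta^\ell}(\psi_v)$$
for an integer $h\ge1$. This depends on $\ell$, a contradiction. ∎

## 5. Recognising standard weights

We use **Egawa's theorem** [4]: a distance-regular graph with the intersection numbers of the Hamming graph $H(m,q)$ is either $H(m,q)$ or, when $q=4$, a Doob graph. A Doob graph is a Cartesian product of Shrikhande graphs and copies of $K_4$. In all these graphs, the neighbourhood of a vertex induces a disjoint union of cliques of size $q-1$ and, only when $q=4$, hexagons.

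**Lemma 9.** *Let $\omega$ be a primitive weight on a finite abelian group $G\ne0$. For characters $s$ put $f_s=\sum_bt^{\omega(b)}\langle s,b\rangle$. Suppose $\log(f_s/f_0)=y(s)\gamma$ for all $s$, where $y$ is rational-valued and $\gamma\in t\,\mathbb C[[t]]$. Then $\omega$ is standard and $y$ is a multiple of $\omega^*$.*

*Proof.* **Step 1: the transform.** Rescale $y$ and $\gamma$ so that $y$ has integer values with gcd $1$. Then $\rho=\exp\gamma$ is a rational function, since each $\rho^{y(s)}=f_s/f_0$ is. For $s\ne0$ this power vanishes at $t=1$, so these $y(s)$ are nonzero and have a common sign. After a change of sign, $y$ is a weight and $\rho(1)=0$.

Fourier inversion gives
$$|G|\,t^{\omega(b)}=f_0(t)\,P_b(\rho(t)),\qquad P_b(X)=\sum_sX^{y(s)}\overline{\langle s,b\rangle}.$$
So $t^{\omega(b)}=P_b(\rho)/P_0(\rho)$. Since $\omega$ is primitive, $t\in\mathbb C(\rho)$. Thus $\rho$ has degree one, and $\rho=(1-t)/(1+\beta t)$ for some $\beta\ne-1$.

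The polynomial $P_0$ has degree $m=\max y\ge1$ and constant term $1$. The function $f_0=|G|/P_0(\rho)$ has no finite pole, so the only zero of $P_0$ is $\rho(\infty)$. Hence $\beta\neq0$ and $P_0=(1+\beta X)^m$.

The coefficient $m\beta$ is a positive integer, and $(1+\beta)^m=|G|$. So $q=1+\beta$ is an integer with $q\ge2$. Substitution gives $f_0=(1+\beta t)^m$, and therefore
$$f_s=(1+(q-1)t)^{m-y(s)}(1-t)^{y(s)}.\tag{4}$$

**Step 2: the graph.** Let $D_j\in\mathbb Z[G]$ be the formal sum of the elements of weight $j$. By (4), the character $s$ sends $D_j$ to the Krawtchouk value $K_j(y(s))$. The Krawtchouk recurrence gives
$$D_1D_j=(j+1)D_{j+1}+j(q-2)D_j+(m-j+1)(q-1)D_{j-1}.$$
Put $S=\omega^{-1}(1)$. The coefficients in (4) are rational, so Galois conjugation and Fourier inversion show:

(i) $hS=S$ for every integer $h$ prime to $|G|$.

In particular $S=-S$. The recurrence now says that the Cayley graph of $(G,S)$ is connected, that $\omega$ is the distance from $0$, and that the graph is distance-regular with the intersection numbers of $H(m,q)$. Thus $|S|=m(q-1)$, and:

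(ii) An element of $S$ is an ordered sum of two elements of $S$ in exactly $q-2$ ways. An element outside $S\cup\{0\}$ is such a sum in at most two ways.

These two facts imply:

(iii) If $G$ is a $2$-group, $a\in S$ and $2a\notin S$, then $4a=0$.

Indeed, otherwise $2a=a+a=3a+(-a)=(-a)+3a$ has three representations.

**Step 3: the group.** We partition $S$ into parts $S_i$ with $|\langle S_i\rangle|\le q^{|S_i|/(q-1)}$.

If $q=2$, use the parts $\{a,-a\}$. By (ii) we have $2a\notin S$, so (iii) gives the bound.

If $q\ge3$, use the components of the graph induced on $S$. By Egawa's theorem there are two cases.

*A clique $H$ of size $q-1$.* For $a\in H$, the set $H\cup\{0\}$ consists of $0$, $a$ and their common neighbours. The graph automorphism $x\mapsto a-x$ preserves this set. So $a-b\in H$ for distinct $a,b\in H$, and then $-b=(a-b)-a\in H$. Hence $H\cup\{0\}$ is a subgroup of order $q$.

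*A hexagon $H$, with $q=4$.* Choose $a\in H$ of largest order, and let $b,c$ be its neighbours in $H$. The map $x\mapsto a-x$ preserves $\{b,c\}$. It does not fix $b$, since $a=2b$ would give $b$ a larger order. So $a=b+c$.

If $2a\in S$, then $2a$ is a neighbour of $a$, say $2a=b$. Then $b-c=3a\in S$ by (i), which is impossible in a hexagon. Thus $2a\notin S$, and (iii) gives $4a=0$, hence $4b=4c=0$. The closed walk $a,b,-c,-a,-b,c,a$ never backtracks, because $b\ne c$ and $2a\notin\{b,c\}$. Therefore $H=\{\pm b,\pm c,\pm(b+c)\}$ and $|\langle H\rangle|\le16$.

Since $S$ generates $G$,
$$|G|\le\prod_i|\langle S_i\rangle|\le q^{|S|/(q-1)}=|G|.$$
So $G=\bigoplus\langle S_i\rangle$, and every bound is attained. The distance $\omega$ is the sum of the distances in the summands, and is therefore standard. Comparing (4) with (1) gives $y=\omega^*$. ∎

## 6. Proofs of Theorems 1 and 2

Let $V$ be the $\mathbb Q$-span of the values of $g$, and let $V^*$ be its dual space. Recall that a vector space over $\mathbb Q$ is not a finite union of proper subspaces.

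### Theorem 2

Choose nonzero orthogonal idempotents $e_1,\dots,e_r$ with sum $1$ such that $g(s)=\sum_ig(e_is)$, with $r$ as large as possible. By Lemma 4(3), $w'(b)=\sum_iw'(be_i)$. Fix one of these idempotents and call it $e$.

By Lemma 4(1) and the maximality of $r$, the functionals $\pi\in V^*$ for which $\pi g$ is not irreducible at $e$ lie in finitely many proper subspaces. For every other $\pi$, Lemma 4(2) and Proposition 8 give $\psi_{\pi g}\in\mathbb Q\varphi$ for some $\varphi\in\Lambda_w^1$.

For fixed $\varphi$, this condition defines a subspace of $V^*$. Since $\Lambda_w^1$ is finite, one $\varphi$ works for all $\pi$. So $g(es)-g[eA]=\varphi(s)\gamma$ for some $\gamma\in V$, and
$$g(es)=(\varphi(s)-\varphi(0))\,\gamma.\tag{5}$$

For $s\in eA$, the quotient $f_s/f_0$ equals the corresponding quotient for the weight $w'|_{Be}$. Divide that weight by its gcd $d$ and replace $t^d$ by $t$. By (5) and Lemma 9, the resulting weight is standard. ∎

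### Theorem 1

**(a) ⇒ (d) when $w'$ does not split.** In the preceding proof we now have $r=1$ and $e=1$. Apply Lemma 7 with $y=w$ and any irreducible $\pi g$. It gives $\varphi(s)=w(us)-w[A]$ for a unit $u$. By (5),
$$g(s)=w(us)\,\gamma.\tag{6}$$
By Lemma 9, $w'$ is standard and $w(u\,\cdot)$ is a multiple of $(w')^*$. Both are primitive weights, so they are equal.

**(d) ⇒ (c).** Substitute (1) into (2) and use $uC=C$.

**(c) ⇒ (b) ⇒ (a).** The first implication is immediate. The second follows from $|C|=W_C(1)$.

**(b) ⇒ (d).** We use the Möbius identity [15, Lemma 5.4(2)]. In the submodule lattice of $A^n$, it says that $\sum_{D\subseteq Y}\mu(D,Y)\mathbf 1_D$ is the indicator function of $\{x:Rx=Y\}$. Over a finite ring, the generators of $Rx$ form the orbit $Ux$ [11, Proposition 5.1]. Combine (b) and (2) over the codes $D\subseteq Rx$ with coefficients $\mu(D,Rx)$, and multiply by the order of the stabiliser of $x$. This gives
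$$L_n\Bigl(\sum_{u\in U}t^{w(ux)}\Bigr)=f_0^{\,n}\sum_{u\in U}\exp g(ux).\tag{7}$$

Let $v=\pi g$, where $\pi\in V^*$ and $v[A]\ne0$. We claim that $v$ is a multiple of some $w(u\,\cdot)$. Suppose not. If $v=\kappa\,v(u\,\cdot)$, averaging gives $\kappa=1$. So Lemma 5 applies with $\psi=v$ and with $\Lambda$ consisting of all $w(u\,\cdot)$ and all $v(u\,\cdot)\ne v$. Let $\eta,\eta'$ be the resulting lists.

For $h\ge1$, let $x_i$ be a word containing each letter $s$ exactly $h\eta_i(s)$ times, and define $x_i'$ from $\eta'$ in the same way. Pad these words with zeros to a common length. By the choice of the lists,
$$\sum_{i,u}t^{w(ux_i)}=\sum_{i,u}t^{w(ux_i')}.$$
By (7), the sum $\sum_{i,u}\exp\bigl(h\,\eta_i\cdot g(u\,\cdot)\bigr)$ is unchanged when $\eta$ is replaced by $\eta'$. This holds for all $h$. By Newton's identities, the multiset of values $\eta_i\cdot g(u\,\cdot)$ is also unchanged. Applying $\pi$ gives
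$$\sum_up_\eta(v(u\,\cdot))=\sum_up_{\eta'}(v(u\,\cdot)).$$
But the two sides differ by a positive multiple of $p_\eta(v)-p_{\eta'}(v)\ne0$. This proves the claim.

Thus $V^*$ is the union of the proper subspace $\{\pi:\pi(g[A])=0\}$ and the subspaces $\{\pi:\pi g\in\mathbb Q\,w(u\,\cdot)\}$ for $u\in U$. One of the latter must be $V^*$. This gives (6), and (d) follows as before. ∎

## 7. Proof of Corollary 3

**(1)** The additive group of a field is elementary abelian, so a standard weight has only Hamming summands $G_i$. Its dual is $w^*(s)=\#\{j:\operatorname{Tr}(sG_j)\ne0\}$. Put $c=u^{-1}$ and
$$G_j'=\{s:\operatorname{Tr}(csG_l)=0\text{ for all }l\ne j\}.$$
Condition (d) says that the decompositions $(G_i)$ and $(G'_j)$ define the same weight. A subgroup contained in $\bigcup_j G_j'$ lies in a single $G_j'$. So this holds exactly when the decompositions agree up to order, which is the stated condition.

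**(2)** A standard weight on a cyclic group has just one summand. So it is the Hamming weight or the Lee weight on $\mathbb Z/4$, and both satisfy (d). A power of the Lee weight does not split, because $w(1)=1<w(e)+w(1-e)$ for $e\neq0,1$.

**(3)** The groups $Be$ and $B(1-e)$ are the annihilators of $(1-e)R$ and $eR$, so they are left ideals. If both are nonzero, each contains a nonzero matrix supported on the first row. These two matrices and their sum all have rank one. Hence $w$ does not split.

Suppose $w$ respects duality. Then $R=\bigoplus G_i$ with Hamming summands, and $S=w^{-1}(1)=\bigcup_i(G_i\setminus\{0\})$. If $X$, $Y$ and $X-Y$ lie in $S$, then $X$ and $Y$ lie in the same $G_i$. Also, $S$ contains all matrices of some rank $r$.

Suppose $r\ge2$ and $(k,Q)\ne(2,2)$. Put $X=\operatorname{diag}(I_r,0)$. We find $Y_1,Y_2$ such that $Y_j$ and $X-Y_j$ have rank $r$, while $Y_1-Y_2$ has rank one.

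- If $r<k$, take $Y_1=\operatorname{diag}(Y,0)$ and $Y_2=Y_1+E_{1k}$, where $Y$ is the companion matrix of an irreducible polynomial of degree $r$.
- If $r=k$, take the companion matrices of two monic polynomials of degree $k$ that vanish at neither $0$ nor $1$. There are $Q^{k-2}(Q-1)^2\ge2$ such polynomials.

Both $Y_j$ lie in the summand containing $X$, so $Y_1-Y_2\in S$.

Thus $S$ contains all rank-one matrices, unless $k=Q=2$ and $S=GL_2(\mathbb F_2)$. In the first case, any two rank-one matrices $ab^T$ and $cd^T$ lie in the same summand as $ad^T$. That summand is then all of $R$, and $w$ is the Hamming weight.

In the exceptional case, $S$ consists of the nonzero elements of $\mathbb F_4$ and of $\mathbb F_4\sigma$, where $\sigma$ is an invertible matrix outside the subfield $\mathbb F_4$. The weight is $1$ on rank two and $2$ on rank one, so it is homogeneous. It is standard. Its dual depends only on rank and has six elements of weight one, so $w^*=w$ and (d) holds.

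**(4)** By Honold [7], the homogeneous weight [5] is proportional to
$$1-\frac1{|U|}\sum_{u\in U}\chi(ub).\tag{8}$$
The Fourier expansion of a split weight is supported on $eR\cup(1-e)R$, which contains no unit. So $w$ does not split.

If $w$ is standard, the coefficient of $t$ in (1), applied to $w^*$, gives
$$w(b)=\frac1q\sum_{w^*(s)=1}\bigl(1-\chi(sb)\bigr).$$
Comparison with (8) shows that $\{s:w^*(s)=1\}=U$.

Now suppose $w$ respects duality. By (d), $w^{-1}(1)=U$. Hence $U$ generates $R$ additively, $|U|=m(q-1)$, $|R|=q^m$, and fact (ii) of §5 holds with $S=U$. Assume $R$ is not a field, so that $m\ge2$.

If the radical contains $j\ne0$, then $j=u+(j-u)$ is a sum of two units for every $u\in U$. So $|U|\le2$ and $m=q=2$. Then $R$ is $\mathbb Z/4$ or $\mathbb F_2[x]/(x^2)$. If $R$ is simple, part (3) gives $R=M_2(\mathbb F_2)$.

Otherwise $R$ is a product of at least two simple rings. At most one of them is $\mathbb F_2$, since $U$ generates $R$. Write $R=R_1\times R_2$ with $R_2\ne\mathbb F_2$ simple. Some nonzero $r\in R_2$ is a sum of two units. Then $(0,r)$ has at least $|R_1^\times|$ such representations, so $|R_1^\times|\le2$.

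- If no factor is $\mathbb F_2$, then $R_1=\mathbb F_3$, and by symmetry $R_2=\mathbb F_3$.
- If some factor is $\mathbb F_2$, then $1$ is not a sum of two units, so $q=2$. Hence $R_1=\mathbb F_2$, $|R_2|=2^{m-1}$ and $|R_2^\times|=m$. More than a quarter of the elements of a finite simple ring are units, so $m\le5$. Among $\mathbb F_4,\mathbb F_8,\mathbb F_{16}$ and $M_2(\mathbb F_2)$, only $\mathbb F_4$ qualifies.

For the converse, fields, $\mathbb Z/4$ and $M_2(\mathbb F_2)$ were treated above. In $\mathbb F_2[x]/(x^2)$ and $\mathbb F_2\times\mathbb F_4$ the units form an $\mathbb F_2$-basis. In $\mathbb F_3\times\mathbb F_3$ take the basis $(1,1),(1,-1)$. In each case (8) is proportional to the Hamming weight in this basis. So $w$ is standard, and $w$ and $w^*$ both have weight-one set $U$. Hence $w^*=w$.

**(5)** Suppose $w$ respects duality. Write $R=\prod R_i$ and $w=\sum c_iw_i$, where each $w_i$ is a primitive weight on $R_i$ that does not split. Viewing a code over $R_i$ as a code over $R$ multiplies its dual enumerator by a nonzero factor depending only on the length. So each $w_i$ respects duality, and it satisfies (d) with some parameter $q_i$.

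Choose minimal ideals $T_i\subseteq R_i$. Since $|R|$ is a prime power, there are $n_i\ge1$ such that all $|T_i|^{n_i}$ equal one number $h$. The words $(x\cdot\lambda)_{\lambda\in R_i^{n_i}}$, for $x\in T_i^{n_i}$, form a code of size $h$. Each nonzero word contains every element of $T_i$ equally often. After repetition and padding with zeros, these codes have a common length and a common enumerator $1+(h-1)t^L$.

On the nonzero words of the $i$-th code, $g$ takes the value
$$\frac L{c_i}\log\frac{1-t^{c_i}}{1+(q_i-1)t^{c_i}}=-\frac{Lq_i}{c_i}\,t^{c_i}+\cdots.$$
By Lemma 4(2), this is independent of $i$. So all $c_i$ are equal and all $q_i$ are equal. Since $w$ is primitive, $c_i=1$, and $w$ satisfies (d). ∎
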